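\documentclass{article}
\usepackage[width=14.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{cond}[theo]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}

\title{The conformal dimension of statistically self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Statistically self-affine carpets are the random recursive analogues of Bedford--McMullen carpets and include fractal percolation on a rectangular grid. Assuming that no column is almost surely full, we give an explicit formula for their almost sure conformal Hausdorff dimension, including all critical cases. In particular, percolation with parameter $p$ on an $m\times n$ grid, $m<n$, is minimal for conformal dimension if $p>1/n$ and has conformal dimension zero if $p\leq 1/n$.
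\end{abstract}

\section{Introduction}

Conformal dimension was introduced by Pansu~\cite{Pansu} in the study of boundaries of negatively curved spaces. It measures how far the dimension of a space can be lowered by maps that distort shapes by a bounded amount. We refer to \cite{MackayTyson,Tyson} for background and recent developments.

A homeomorphism $f\colon X\to Y$ between metric spaces is \emph{$\eta$-quasisymmetric}, for an increasing homeomorphism $\eta$ of $[0,\infty)$, if
\[
\frac{d_Y(f(z),f(z'))}{d_Y(f(z),f(z''))}\leq\eta\left(\frac{d_X(z,z')}{d_X(z,z'')}\right)\qquad(z\neq z'').
\]
The \emph{conformal dimension} $\dim_C X$ is the infimum of $\dim_H f(X)$ over all quasisymmetric maps $f$, and $X$ is \emph{minimal} if $\dim_C X=\dim_H X$.

For a random space one may ask whether the conformal dimension is almost surely constant, what its value is, and whether the space is minimal, see Binder, Hakobyan, and Li~\cite[Section 1.2]{BHL}. Few models have been settled. The graph of Brownian motion is minimal~\cite{BHL}, and so is fat fractal percolation, by work of Anttila, Eriksson-Bique, and Py\"or\"al\"a~\cite{AEP}. Miller and Tian~\cite{MT1,MT2} showed that the Brownian tree and the Brownian sphere have conformal dimensions one and two. For Mandelbrot percolation on a square grid, Rossi and Suomala~\cite{RS} proved that the limit set is almost surely \emph{not} minimal, but their method gives no value.

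We consider these questions for percolation on a rectangular grid and, more generally, for the statistically self-affine carpets of Gatzouras and Lalley~\cite{GL}. Their Hausdorff and box dimensions and their connectivity have been studied in \cite{GL,BarralFeng,FalconerFeng}, see also the survey \cite{KT}. The closest results on conformal dimension concern deterministic Bedford--McMullen carpets. Mackay~\cite{Mackay} found their conformal Assouad dimension, and \cite{BHL} proves minimality when every column contains the same number of cells at every step. In a random carpet these numbers fluctuate and whole columns may die, at all scales and in all parts of the set.

In this paper we show that the conformal dimension depends only on the expected numbers $N_0,\dots,N_{m-1}$ of cells kept in the columns of the $m\times n$ grid. If all of them exceed one, it is the solution $s$ of
\begin{equation}\label{eq:s}
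\frac1m\sum_{i=0}^{m-1}N_i^{-1/(s-1)}=\frac1n .
\end{equation}
As soon as one of them falls below one, it drops to zero. For homogeneous percolation of Hausdorff dimension greater than one, $s$ is the Hausdorff dimension, so the theorem of Rossi and Suomala is reversed on every rectangular grid.

For the upper bound we show that every point sees vertical gaps at nearly all scales. This allows any doubling measure on the horizontal axis to be turned into a quasisymmetric deformation of the carpet. At criticality the measure has to be adapted to the realisation, and we use it to steer the column populations towards extinction. For the lower bound we group lines of descent into bundles that survive above a prescribed family of columns simultaneously. These produce a well spread family of subsets of conformal dimension at least one.

\section{Statistically self-affine carpets and main results}

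Fix integers $2\leq m<n$ and let $\gamma=\log m/\log n\in(0,1)$. We write $[m]=\{0,\dots,m-1\}$ and $\cA=[m]\times[n]$. For $a=(i,j)\in\cA$ let
\[
S_a(\xi_1,\xi_2)=\left(\frac{\xi_1+i}{m},\frac{\xi_2+j}{n}\right).
\]
A word $v=a_1\dots a_k\in\cA^k$ has length $|v|=k$, prefixes $v|j$, and an associated rectangle $R_v=S_{a_1}\circ\dots\circ S_{a_k}([0,1]^2)$. Its \emph{column} $\col(v)\in[m]^k$ is the word formed by the first coordinates of its letters. For $\omega\in\cA^\N$ let $\Pi(\omega)$ be the unique point of $\bigcap_k R_{\omega|k}$.

Let $\cD$ be a random subset of $\cA$ with an arbitrary law, and attach an independent copy $\cD_v$ to every finite word $v$. We call $va_1\dots a_k$ a \emph{descendant} of $v$ if $a_j\in\cD_{va_1\dots a_{j-1}}$ for $1\leq j\leq k$. Let $T_k$ be the set of descendants of the empty word that have length $k$, and let $\partial T$ be the set of $\omega\in\cA^\N$ with $\omega|k\in T_k$ for all $k$.

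\begin{defn}
The \emph{statistically self-affine carpet} generated by $\cD$ is the compact set
\[
F=\bigcap_{k\geq0}\bigcup_{v\in T_k}R_v=\Pi(\partial T).
\]
\end{defn}

For $u\in[m]^k$ let $Z_v(u)$ be the number of descendants $vw$ of $v$ with $\col(w)=u$. We write $Z(u)$ when $v$ is the empty word. Set
\[
N_i=\E Z(i),\qquad N(u)=\E Z(u)=N_{u_1}\cdots N_{u_k},
\]
and let $N_{\min}$ and $N_{\max}$ be the least and greatest of the $N_i$.

\begin{cond}\label{cond}
We assume that
\begin{enumerate}
\item[(i)] $\sum_iN_i>1$, so that $F\neq\varnothing$ with positive probability;
\item[(ii)] $N_{\max}<n$, that is, no column is almost surely full;
\item[(iii)] at least one of the column counts $Z(i)$ is not almost surely constant.
\end{enumerate}
\end{cond}

Both (ii) and (iii) hold whenever each cell is kept independently with its own probability in $(0,1)$. If all these probabilities equal $p$, we call $F$ \emph{percolation with parameter $p$}.

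\subsection{Main Result}

\begin{theo}[Main Theorem]\label{thm:main}
Assume Condition~\ref{cond}. Then, almost surely on $\{F\neq\varnothing\}$,
\[
\dim_C F=\begin{cases}
s&\text{if }N_{\min}>1,\\
1&\text{if }N_{\min}=1<N_{\max},\\
0&\text{if }N_{\min}<1\text{ or }N_{\min}=N_{\max}=1,
\end{cases}
\]
where $s\in(1,2)$ is the unique solution of \eqref{eq:s}.
\end{theo}

We compare this with the theorem of Gatzouras and Lalley~\cite{GL} (see also \cite{BarralFeng}), which states that, almost surely on $\{F\neq\varnothing\}$,
\begin{equation}\label{eq:GL}
\dim_H F=\min_{\gamma\leq t\leq1}\log_m\sum_iN_i^t .
\end{equation}

\begin{cor}\label{cor:minimal}
Assume Condition~\ref{cond}. Almost surely on $\{F\neq\varnothing\}$, the carpet $F$ is minimal if and only if $N_0=\dots=N_{m-1}>1$. In particular, for percolation with parameter $1/(mn)<p<1$,
\[
\dim_C F=\begin{cases}
\dim_H F=2+\log p/\log n&\text{if }p>1/n,\\
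0&\text{if }p\leq1/n.
\end{cases}
\]
\end{cor}

\begin{proof}
Since $\sum_iN_i^t\geq(\sum_iN_i)^t>1$ for $t\in[\gamma,1]$, we have $\dim_HF>0$. Hence $F$ is not minimal in the third case of the theorem. In the other two cases the minimum in \eqref{eq:GL} is attained at $t=\gamma$. Jensen's inequality, applied to \eqref{eq:s} and to \eqref{eq:GL}, gives
\[
\dim_CF\leq1+\frac1m\sum_i\log_nN_i\leq\dim_HF .
\]
The second inequality is strict unless the $N_i$ are all equal, and in that case both are equalities. For percolation, $N_i=pn$ for every $i$.
\end{proof}

\section{Proof of Main Theorem}

We first prove the lemmas for the upper bound, then those for the lower bound, and combine them at the end of the section. We give $\R^2$ the maximum norm $\|\cdot\|$, write $B(z,r)$ for closed balls and $|A|$ for the diameter of a set, and denote the coordinate projections by $\pi_1,\pi_2$.

We use two known facts. If $f$ is $\eta$-quasisymmetric and $A\subseteq B$ satisfy $0<|A|\leq|B|<\infty$, then by \cite[Proposition 10.8]{Heinonen}
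\begin{equation}\label{eq:qs}
\frac{1}{2\eta(|B|/|A|)}\leq\frac{|f(A)|}{|f(B)|}\leq\eta\left(\frac{2|A|}{|B|}\right).
\end{equation}
By a theorem of Kovalev~\cite{Kovalev}, a compact metric space of conformal dimension less than one has conformal dimension zero.

For $x\in[m]^l$ let $I_x\subseteq[0,1]$ be the closed $m$-adic interval with digits $x$. If $k=\lfloor\gamma l\rfloor$ and $v\in\cA^k$ satisfies $\col(v)=x|k$, we call
\[
Q(x,v)=(I_x\times\R)\cap R_v
\]
an \emph{approximate square} of level $l$. It has width $m^{-l}$ and height $n^{-k}\in[m^{-l},nm^{-l})$. The approximate squares of level $l$ form a grid, and those with $v\in T_k$ cover $F$.

\subsection{Deforming the carpet}

Given $L\in\N$ we write $M=m^L$ and $t_k=M^{-k}$.

\begin{defn}
The scale $k\geq0$ is \emph{thick} at $z$ if $\pi_2(F\cap B(z,3t_k))$ cannot be covered by $M/10$ or fewer intervals of length $t_{k+1}$.
\end{defn}

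Thick scales do occur, but they are rare at every point. The proof sets a superexponential tail bound for a branching process against the exponential number of locations, a technique used for the quasi-Assouad dimension in \cite{Troscheit}.

\begin{lma}\label{lma:thick}
Let $\epsilon>0$ and let $L$ be sufficiently large. Almost surely there is $K_0$ such that, for all $K\geq K_0$ and all $z\in[0,1]^2$, at most $\epsilon K$ of the scales $k<K$ are thick at $z$.
\end{lma}

\begin{proof}
Fix $\lambda$ with $\max\{1,N_{\max}\}<\lambda<n$, and let $u\in[m]^\ell$ with $\ell\leq L$. Condition on the first $j$ generations and suppose that $Z(u|j)\leq L^2\lambda^j$. Then $Z(u|(j+1))$ is a sum of at most $L^2\lambda^j$ independent variables with values in $[0,n]$ and mean at most $N_{\max}$. By Hoeffding's inequality it exceeds $L^2\lambda^{j+1}$ with probability at most $e^{-cL^2}$, where $c=2(\lambda-N_{\max})^2/n^2$. Hence
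\begin{equation}\label{eq:tail}
\Prob\{Z(u)>L^2\lambda^\ell\}\leq Le^{-cL^2}.
\end{equation}

Let $\kappa_k=\lfloor\gamma kL\rfloor$, so that $t_k\leq n^{-\kappa_k}<nt_k$, and let $\ell_k=\kappa_{k+1}-\kappa_k\leq\lceil\gamma L\rceil\leq L$. For $k\geq k_0=\lceil\gamma/(1-\gamma)\rceil$ we have $\kappa_{k+1}\leq kL$, so columns of length $\kappa_{k+1}$ have width at least $t_k$.

Fix a point $z'$ and $k\geq k_0$. Consider all words $vw$ with $|v|=\kappa_k$ and $|w|=\ell_k$ for which $R_{vw}$ meets $B(z',4t_k)$. There are at most $10$ possibilities for $\col(vw)$ and at most $10$ for $\pi_2(R_v)$. So these words give rise to at most $100$ pairs $(v,u)$ with $u=\col(w)$. Let $H_k(z')$ be the event that $Z_v(u)>L^2\lambda^{\ell_k}$ for one of these pairs. By \eqref{eq:tail} it has probability at most $q=100Le^{-cL^2}$. It depends only on the patterns attached to words with length in $[\kappa_k,\kappa_{k+1})$, so the events $H_k(z')$, $k\geq k_0$, are independent.

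If $H_k(z')$ fails, then $F\cap B(z',4t_k)$ is covered by at most $100L^2\lambda^{\gamma L+1}$ rectangles of height less than $nt_{k+1}$. Since $M=n^{\gamma L}$ and $\lambda<n$, we have $100nL^2\lambda^{\gamma L+1}\leq M/10$ for large $L$. In that case $k$ is not thick at any point of $B(z',t_k)$.

Every $z\in[0,1]^2$ lies within $t_K$ of one of at most $4M^{2K}$ grid points $z'$. The probability that, for one of these, at least $\epsilon K/2$ of the events $H_k(z')$ with $k_0\leq k<K$ occur is at most
\[
4M^{2K}2^Kq^{\epsilon K/2}=4\big(2m^{2L}q^{\epsilon/2}\big)^K .
\]
For large $L$ this is summable in $K$, and the Borel--Cantelli Lemma gives the claim.
\end{proof}

A non-zero locally finite measure $\nu$ on $\R$ is \emph{doubling} if there is $D\geq1$ such that $\nu([\xi-2r,\xi+2r])\leq D\nu([\xi-r,\xi+r])$ for all $\xi\in\R$ and $r>0$. We write $I(z,r)=[\pi_1z-r,\pi_1z+r]$. The next lemma builds a metric from multiscale weights, following the scheme of Keith and Laakso~\cite{KeithLaakso} and Carrasco Piaggio~\cite{Carrasco}. Our weights allow a short direct proof.

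\begin{lma}\label{lma:lift}
Almost surely the following holds. For every doubling measure $\nu$ on $\R$ and every $\epsilon>0$ there are a metric $d$ on $F$ and a constant $C$ such that the identity $(F,\|\cdot\|)\to(F,d)$ is quasisymmetric and
\[
d(z,z')\leq Cr^{-\epsilon}\nu(I(z,r))\qquad\text{whenever }z,z'\in F\text{ and }\|z-z'\|\leq r\leq1 .
\]
\end{lma}

\begin{proof}
We work on the event that the conclusion of Lemma~\ref{lma:thick} holds for every rational value of its parameter and all sufficiently large $L$. This event does not depend on $\nu$.

\emph{The weights.} Let $D$ be the doubling constant of $\nu$, and put $A=e^{4D}$ and $G=8D^4e^{5D}$. Let
\[
V_k(z)=\int\max\left\{0,\,2-\frac{|\xi-\pi_1z|}{t_k}\right\}d\nu(\xi).
\]
Then $\nu(I(z,t_k))\leq V_k(z)\leq2D\nu(I(z,t_k))$. The function $V_k$ is locally Lipschitz, and its derivative is bounded almost everywhere by $\nu(I(z,2t_k))/t_k\leq DV_k(z)/t_k$. So $\log V_k$ is $(D/t_k)$-Lipschitz. A doubling measure on $\R$ is also reverse doubling. Hence there are $0<\alpha_1\leq1\leq\alpha_2$, depending only on $D$, such that for all large $M$
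\begin{equation}\label{eq:ratio}
M^{-\alpha_2}\leq V_{k+1}(z)/V_k(z)\leq M^{-\alpha_1}.
\end{equation}
We fix $L$ so large that, in addition,
\[
M\geq6,\qquad GM^{-\alpha_1}\leq1/2,\qquad G\leq M^{\epsilon/2},\qquad e^{-M}\leq M^{-\alpha_2},
\]
and the conclusion of Lemma~\ref{lma:thick} holds with $\epsilon/(2\alpha_2)$ in place of $\epsilon$.

Let $E_k$ be the set of $z\in\R^2$ for which $\pi_2(F\cap B(z,2t_k))$ cannot be covered by $M/10$ or fewer intervals of length $t_{k+1}$. Define
\[
\sigma_k(z)=G\max\left\{\frac{V_{k+1}(z)}{V_k(z)},\ \frac1M\exp\left(-\frac{\dist(z,E_k)}{t_{k+1}}\right)\right\},
\qquad\rho_k(z)=\prod_{j=0}^{k-1}\sigma_j(z),
\]
where the second term in the maximum is zero if $E_k=\varnothing$. The function $\log\sigma_j$ is $(2D/t_{j+1})$-Lipschitz, so $\log\rho_k$ is $(4D/t_k)$-Lipschitz. Therefore
\begin{equation}\label{eq:weights}
M^{-\alpha_2}\leq\sigma_k\leq\tfrac12,\qquad\text{and}\qquad
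\rho_k(z')\leq A\rho_k(z)\quad\text{if }\|z-z'\|\leq t_k .
\end{equation}

For distinct $z,z'\in F$ let $k(z,z')$ be the integer $k\geq0$ with $t_{k+1}<\|z-z'\|\leq t_k$. The \emph{cost} of the step from $z$ to $z'$ is $\max\{\rho_k(z),\rho_k(z')\}$ for this $k$. Let $d(z,z')$ be the infimum of the total costs of finite chains in $F$ from $z$ to $z'$.

\emph{Chains are not cheap.} We claim that, for every $k$, a chain $z_0,\dots,z_p$ in $F$ with $\|z_0-z_p\|\geq t_k$ costs at least $\rho_k(z_0)/A$. We use induction on $p$. By shortening the chain we may assume that $\|z_i-z_0\|<t_k$ for $i<p$. If the step from some $z_i$ is longer than $t_{k+1}$, then by \eqref{eq:weights} that step alone costs at least $\rho_k(z_i)\geq\rho_k(z_0)/A$. This includes the case $p=1$.

Otherwise let $y_0=z_0$, and let $y_{i+1}$ be the first point of the chain after $y_i$ at distance at least $t_{k+1}$ from $y_i$. Let $y_J$ be the last point so defined. Then $\|y_i-y_{i+1}\|\leq2t_{k+1}$ and $\|y_J-z_p\|<t_{k+1}$. The points $y_0,\dots,y_{J-1}$ lie in $B(y_0,t_k)$ and
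\[
\|y_{J-1}-y_0\|\geq t_k-3t_{k+1}\geq t_k/2 .
\]
In particular $J\geq\max\{2,M/4\}$. We apply the induction hypothesis, at scale $k+1$, to the subchains from $y_i$ to $y_{i+1}$. The total cost is at least
\[
A^{-1}\sum_{i<J}\rho_{k+1}(y_i)\geq A^{-2}\rho_k(z_0)\sum_{i<J}\sigma_k(y_i),
\]
and it remains to show that the last sum is at least $A$.

Suppose first that $|\pi_1y_{J-1}-\pi_1y_0|\geq t_k/2$. The intervals $I(y_i,t_{k+1})$, $i<J$, then cover an interval of length $t_k/2$ with endpoint $\pi_1y_0$. So
\[
\sum_{i<J}V_{k+1}(y_i)\geq D^{-3}\nu(I(y_0,t_k))\geq V_k(y_0)/(2D^4).
\]
Since $V_k(y_i)\leq e^DV_k(y_0)$, we obtain $\sum_{i<J}\sigma_k(y_i)\geq G/(2D^4e^D)\geq A$.

Suppose next that $|\pi_2y_{J-1}-\pi_2y_0|\geq t_k/2$. If the points $\pi_2y_i$, $i<J$, are covered by intervals of length $t_{k+1}$, then the concentric intervals of triple length cover an interval of length $t_k/2$. So at least $M/6$ intervals are needed. As the points $y_0,\dots,y_{J-1}$ are within $2t_k$ of each other, they all belong to $E_k$. Hence $\sum_{i<J}\sigma_k(y_i)\geq JG/M\geq G/4\geq A$. This proves the claim.

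\emph{Conclusion.} Let $k=k(z,z')$. The claim at scale $k+1$, together with \eqref{eq:weights}, gives
\[
A^{-1}M^{-\alpha_2}\rho_k(z)\leq d(z,z')\leq A\rho_k(z),
\]
so $d$ is a metric. If $0<\|z-z'\|\leq t\|z-z''\|$, then $j=k(z,z')-k(z,z'')>-1-\log_Mt$ and
\[
d(z,z')/d(z,z'')\leq A^2M^{\alpha_2}\max\{2^{-j},M^{-\alpha_2j}\}.
\]
The right hand side decreases to zero as $j\to\infty$, so the identity is quasisymmetric.

If $k$ is not thick at $z$, then $\dist(z,E_k)\geq t_k$, and $e^{-M}\leq M^{-\alpha_2}$ gives $\sigma_k(z)=GV_{k+1}(z)/V_k(z)$. At a thick scale, $\sigma_k(z)$ is larger than this by a factor of at most $M^{\alpha_2}$. By the choice of $L$, for all large $K$ and all $z\in F$,
\[
\rho_K(z)\leq G^KM^{\epsilon K/2}\,\frac{V_K(z)}{V_0(z)}\leq t_K^{-\epsilon}\,\frac{2D\nu(I(z,t_K))}{\nu([0,1])}.
\]
If $\|z-z'\|\leq r$ and $t_{K+1}<r\leq t_K$, then $d(z,z')\leq A\rho_K(z)$. The required bound follows by doubling, after enlarging $C$ to account for the finitely many small $K$.
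\end{proof}

A function $\mu$ on finite words over $[m]$ is a \emph{balanced weight} if it equals $1$ on the empty word, $\sum_i\mu(xi)=\mu(x)$ for all $x$, and there is $c>0$ with $\mu(xi)\geq c\mu(x)$ for all $x$ and $i$. In the next corollary the weight may depend on the realisation.

\begin{cor}\label{cor:criterion}
Almost surely the following holds. Let $\mu$ be a balanced weight and $t,\delta>0$. If
\begin{equation}\label{eq:criterion}
\sum_{x\in[m]^l}\mu(x)^t\,Z(x|\lfloor\gamma l\rfloor)\leq e^{-\delta l}
\end{equation}
for infinitely many $l$, then $\dim_CF\leq t$.
\end{cor}

\begin{proof}
Let $\epsilon>0$. We first replace $\mu$ by a doubling measure, using the classical device of giving equal mass to the two end intervals, see Kahane~\cite{Kahane}. Choose $h\in\N$ with $(1-c)^h\leq1/4$ and $2^{1/h}\leq m^\epsilon$. For $u\in[m]^h$ we have $c^h\leq\mu(xu)/\mu(x)\leq1/4$. Define a probability measure $\nu$ on $[0,1]$ by setting, for $|x|$ divisible by $h$,
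\[
\frac{\nu(I_{xu})}{\nu(I_x)}=\begin{cases}
c^h&\text{if }u=0\dots0\text{ or }u=(m-1)\dots(m-1),\\
\theta_x\,\mu(xu)/\mu(x)&\text{for all other }u\in[m]^h,
\end{cases}
\]
where $\theta_x\in[1,2]$ is the normalising constant. Extend $\nu$ periodically to $\R$.

Every $m^h$-adic interval carries at least a fraction $c^h$ of the mass of its parent. Two adjacent $m^h$-adic intervals of equal length descend, through end intervals only, from two siblings or from two unit intervals. So their masses differ by a factor of at most $c^{-h}$. It follows that $\nu$ is doubling. Moreover $\nu(I_x)\leq c^{-h}2^{|x|/h}\mu(x)\leq c^{-h}m^{\epsilon|x|}\mu(x)$ for every word $x$.

Let $d$ be the metric given by Lemma~\ref{lma:lift}. For large $l=|x|$, the set $F\cap Q(x,v)$ has $d$-diameter at most $Cm^{2\epsilon l}\mu(x)$. If $l$ satisfies \eqref{eq:criterion}, the $t$-th powers of these diameters, summed over $x\in[m]^l$ and $v\in T_{\lfloor\gamma l\rfloor}$, total at most $C^tm^{2\epsilon tl}e^{-\delta l}$. For small $\epsilon$ this tends to zero, so $\dim_H(F,d)\leq t$.
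\end{proof}

Deterministic weights suffice unless every column is critical.

\begin{lma}\label{lma:product}
Let $t>0$ and let $(w_i)_{i\in[m]}$ be a probability vector with positive entries. If
\[
\Psi(t,w)=\left(\frac nm\right)^{1-t}\sum_iw_i^tN_i<1,
\]
then $\dim_CF\leq t$ almost surely.
\end{lma}

\begin{proof}
Let $l_j=j!$ and $k_j=\lfloor\gamma l_j\rfloor$. Let $\mu$ be the product weight whose digits have law $w$ at the positions in $\bigcup_j(l_{j-1},k_j]$ and are uniform at all other positions. For large $j$ and $l=l_j$, the left hand side of \eqref{eq:criterion} has expectation at most
\[
(mn)^{l_{j-1}}\Big(\sum_iw_i^tN_i\Big)^{k_j-l_{j-1}}m^{(1-t)(l_j-k_j)}=\Psi(t,w)^{\gamma l_j}e^{o(l_j)},
\]
where we used $m^{1-\gamma}=(n/m)^\gamma$. By Markov's inequality and the Borel--Cantelli Lemma there is $\delta>0$ such that, almost surely, \eqref{eq:criterion} holds for $l=l_j$ and all large $j$. Now apply Corollary~\ref{cor:criterion}.
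\end{proof}

If all $N_i=1$, then $\Psi(t,w)\geq1$ for every $t\leq1$ and every $w$. In this case we let the weight favour the less populated of two columns.

\begin{lma}\label{lma:critical}
If $N_i=1$ for all $i$, then $\dim_CF<1$ almost surely.
\end{lma}

\begin{proof}
Choose $i_0$ such that $Z(i_0)$ is not constant, and consider the two-letter words $u^+=0i_0$ and $u^-=1i_0$. The variable $X=Z(u^+)-Z(u^-)$ is bounded and has mean zero. Given the first generation, $Z(u^+)$ and $Z(u^-)$ are independent, and the former is not constant when $Z(0)\geq1$. So $X$ has positive variance. If $\Sigma_p$ is a sum of $p\geq1$ independent copies of $X$, then $\E\Sigma_p^4=O(p^2)$, and H\"older's inequality gives
\begin{equation}\label{eq:L1}
\E|\Sigma_p|\geq(\E\Sigma_p^2)^{3/2}(\E\Sigma_p^4)^{-1/2}\geq c_0\sqrt p
\end{equation}
for some $c_0>0$.

For $x$ of even length let $e_x\in\{-1,0,1\}$ be the sign of $Z(xu^+)-Z(xu^-)$. Define $\mu$ recursively by
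\[
\mu(xu^\pm)=m^{-2}(1\mp e_x/2)\,\mu(x),\qquad\mu(xu)=m^{-2}\mu(x)\quad\text{for all other }u\in[m]^2,
\]
and on words of odd length by summation. This is a balanced weight with $c=1/(2m^2)$. For $|x|=2j$ the value $\mu(x)$ is determined by the first $2j$ generations. Let $\E_j$ denote conditional expectation given these generations.

Fix $x\in[m]^{2j}$ with $Z(x)=p\geq1$, and put $\Delta_u=(Z(xu)-p)/(2\sqrt p)$ for $u\in[m]^2$. By concavity,
\begin{equation}\label{eq:sqrt}
\sqrt{Z(xu)}\leq\sqrt p+\Delta_u .
\end{equation}
Conditionally, $Z(xu)$ is a sum of $p$ independent variables with values in $[0,n^2]$ and mean one. So $\E_j\Delta_u=0$, and Hoeffding's inequality gives $\E_j(\Delta_u^2e^{|\Delta_u|})\leq C_0$ with $C_0$ independent of $p$. By the definition of $\mu$ and \eqref{eq:L1},
\[
\E_j\sum_u\frac{\mu(xu)}{\mu(x)}\Delta_u=-\frac1{2m^2}\E_j|\Delta_{u^+}-\Delta_{u^-}|\leq-\frac{c_0}{4m^2}.
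\]
Since $e^a\leq1+a+a^2e^{|a|}$, we can fix a small $\theta\in(0,1)$ and $\chi<1$ such that
\[
\E_j\sum_u\frac{\mu(xu)}{\mu(x)}e^{\theta\Delta_u}\leq1-\frac{c_0\theta}{4m^2}+m^2C_0\theta^2\leq\chi .
\]

Let $\varphi(0)=0$ and $\varphi(p)=e^{\theta\sqrt p}$ for $p\geq1$. By \eqref{eq:sqrt},
\[
\E_j\sum_u\mu(xu)\varphi(Z(xu))\leq\chi\,\mu(x)\varphi(Z(x)),
\]
and this also holds when $Z(x)=0$. As $p\leq C\varphi(p)$ for all $p$, iteration gives $\E\sum_{|x|=2j}\mu(x)Z(x)\leq Ce^\theta\chi^j$. Hence there is $\delta>0$ such that, almost surely, $\sum_{|x|=k}\mu(x)Z(x)\leq e^{-\delta k}$ for all large even $k$.

The integer $k=\lfloor\gamma l\rfloor$ is even for infinitely many $l$, and $\mu(x)\geq(2m^2)^{-l}$ for $|x|=l$. For such $l$ large and $t<1$ we obtain
\[
\sum_{x\in[m]^l}\mu(x)^tZ(x|k)\leq(2m^2)^{(1-t)l}\sum_{x\in[m]^k}\mu(x)Z(x)\leq(2m^2)^{(1-t)l}e^{-\delta k}.
\]
Corollary~\ref{cor:criterion} therefore applies when $t$ is close enough to $1$.
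\end{proof}

\subsection{Linked subsets}

Our lower bound follows the strategy of Hakobyan~\cite{Hakobyan} and Binder, Hakobyan, and Li~\cite{BHL}, in which a family of curves is replaced by a family of sets of conformal dimension at least one. The next lemma is a quantitative criterion of the kind used in those papers.

\begin{defn}
Let $\Lambda>1$, $r_0>0$ and $r_j=r_0\Lambda^{-j}$. A non-empty compact set $\Gamma\subset\R^2$ is \emph{$(\Lambda,r_0)$-linked} if, for all $z\in\Gamma$ and $j\geq0$, there is a finite chain in $\Gamma$ that starts at $z$, has steps of length at most $8mr_{j+1}$, and ends at distance at least $r_j$ from $z$.
\end{defn}

We write $\mathcal H^\tau_\infty$ for the $\tau$-dimensional Hausdorff content.

\begin{lma}\label{lma:linked}
Given $\eta$ and $0<\tau<1$, the following holds for all sufficiently large $\Lambda$. If $\Gamma$ is $(\Lambda,r_0)$-linked and $f\colon\Gamma\to Y$ is $\eta$-quasisymmetric, then
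\[
\mathcal H^\tau_\infty(f(\Gamma))\geq\left(\frac{\Delta}{2\eta(3\Lambda)}\right)^\tau,\qquad
\Delta=\inf\{d_Y(f(z),f(z')) : \|z-z'\|\geq r_0/2\}.
\]
\end{lma}

\begin{proof}
Assume $\Lambda\geq32m$, so that the steps of a chain at scale $j$ are at most $r_j/4$. Write $B_j(z)=\Gamma\cap B(z,r_j)$ and $\delta_j(z)=|f(B_j(z))|$. Then $r_j/2\leq|B_j(z)|\leq2r_j$ for $z\in\Gamma$.

Take the chain from $z$ at scale $j$ and stop it just before it first leaves $B(z,r_j/2)$. Its last point $z^*$ satisfies $\|z-z^*\|\geq r_j/4$. Let $W$ be a maximal set of points of the stopped chain with mutual distances at least $3r_{j+1}$. We call the sets $B_{j+1}(y)$, $y\in W$, the \emph{children} of $B_j(z)$. They are contained in $B_j(z)$ and lie at least $r_{j+1}$ apart.

Any two consecutive points of the stopped chain lie in one of the sets $B'(y)=\Gamma\cap B(y,(8m+3)r_{j+1})$, $y\in W$. So $z$ is joined to $z^*$ by a sequence of distinct sets $B'(y)$, each meeting the next. By \eqref{eq:qs},
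\[
\frac{\delta_j(z)}{2\eta(8)}\leq d_Y(f(z),f(z^*))\leq\sum_{y\in W}|f(B'(y))|\leq2\eta(32m+12)\sum_{y\in W}\delta_{j+1}(y).
\]
Also $\delta_{j+1}(y)\leq\eta(8/\Lambda)\delta_j(z)$ by \eqref{eq:qs}. Hence, for large $\Lambda$,
\begin{equation}\label{eq:children}
\sum_{y\in W}\delta_{j+1}(y)^\tau\geq\frac{\eta(8/\Lambda)^{\tau-1}}{4\eta(8)\eta(32m+12)}\,\delta_j(z)^\tau\geq\delta_j(z)^\tau .
\end{equation}

Start with unit mass on one set $B_0(z)$, and note that $\delta_0(z)\geq\Delta$. Repeatedly divide the mass of each set among its children in proportion to $\delta_{j+1}(y)^\tau$. This defines a probability measure $\lambda$ on $\Gamma$. By \eqref{eq:children}, $\lambda(B)\leq(|f(B)|/\Delta)^\tau$ for every set $B$ in the construction. In particular $\lambda$ has no atoms.

Let $A\subseteq\Gamma$ with $r_{j+1}\leq|A|<r_j$. Then $A$ meets at most one set $B$ of generation $j$, and it has zero mass if it meets none. If it meets $B$, then $|A\cup B|\leq3\Lambda|A|$, so $|f(B)|\leq2\eta(3\Lambda)|f(A)|$ by \eqref{eq:qs}. Therefore
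\[
\lambda(A)\leq\big(2\eta(3\Lambda)|f(A)|/\Delta\big)^\tau .
\]
The same bound holds if $|A|\geq r_0$, since then $|f(A)|\geq\Delta$. Summing over a cover of $\Gamma$ proves the lemma.
\end{proof}

For the rest of this subsection we assume that $N_{\min}\geq1$ and $N_{\max}>1$, and we fix a digit $i^*$ with $N_{i^*}=N_{\max}$. Let $h\geq3$ and let $L$ be a multiple of $h$. Let $U\subseteq[m]^L$ be the set of concatenations of $L/h$ words of length $h$, each of which contains $i^*$. For $u\in U$ we have $N(u)\geq N_{\max}^{L/h}$. We take $L$ so large that
\begin{equation}\label{eq:a}
a(u)=\left\lfloor\frac{N(u)}{2L^3}\right\rfloor\geq\max\left\{L^2,\frac{N(u)}{4L^3}\right\}\qquad\text{for all }u\in U .
\end{equation}
A single word may have no descendants above a given column, so we follow many words at once.

\begin{defn}
A \emph{bundle} is a set of $L^3$ words of equal length with the same column. A bundle $\mathsf B$ is \emph{fertile} if for every $u\in U$ there is $v\in\mathsf B$ with $Z_v(u)\geq N(u)/2$. In that case take the first such $v$ in lexicographic order, and split the first $L^3a(u)$ of its descendants $vw$ with $\col(w)=u$ into $a(u)$ bundles of consecutive words. These are the \emph{$u$-children} of $\mathsf B$.

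Every bundle is \emph{$0$-good}. A bundle is \emph{$(j+1)$-good} if it is fertile and, for each $u\in U$, at least $a(u)/2$ of its $u$-children are $j$-good. It is \emph{good} if it is $j$-good for every $j$.
\end{defn}

A $(j+1)$-good bundle is $j$-good, and a bundle has finitely many children. So a good bundle has at least $a(u)/2$ good $u$-children for each $u\in U$. We find good bundles by a recursion of the type used by Chayes, Chayes, and Durrett~\cite{CCD}.

\begin{lma}\label{lma:good}
Let $h\geq3$ and let $L$ be a sufficiently large multiple of $h$. Almost surely on $\{F\neq\varnothing\}$, some $T_g$ contains a good bundle.
\end{lma}

\begin{proof}
Let $u\in U$. Given the first $j$ generations, $Z(u|(j+1))$ has variance at most $n^2Z(u|j)$. As all $N_i\geq1$, the second moment of the martingale $Z(u|j)/N(u|j)$ increases by at most $n^2$ in each step. Thus $\E Z(u)^2\leq2n^2LN(u)^2$, and the Paley--Zygmund inequality gives
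\begin{equation}\label{eq:PZ}
\Prob\{Z(u)\geq N(u)/2\}\geq1/(8n^2L).
\end{equation}
A fixed bundle therefore fails to be fertile with probability at most $m^Le^{-L^2/(8n^2)}$.

Suppose that every fixed bundle is $j$-good with probability at least $3/4$, as is the case for $j=0$. The children of a fertile bundle are disjoint and are determined by the next $L$ generations. Given those generations, the children are $j$-good independently of each other. By Hoeffding's inequality and \eqref{eq:a}, fewer than half of the $u$-children are $j$-good with probability at most $e^{-L^2/8}$. So a fixed bundle fails to be $(j+1)$-good with probability at most
\[
m^Le^{-L^2/(8n^2)}+m^Le^{-L^2/8},
\]
which is at most $1/4$ for large $L$. By induction, every fixed bundle is good with probability at least $3/4$.

Together with \eqref{eq:PZ}, this shows that each word has a good bundle among its descendants with probability at least some $c>0$. Given $T_k$, these events are independent for different words of $T_k$. The probability that $F\neq\varnothing$ and no $T_g$ contains a good bundle is thus at most $\E\big((1-c)^{\#T_k};\,T_k\neq\varnothing\big)$. This tends to zero, because the supercritical Galton--Watson process $\#T_k$ almost surely dies out or tends to infinity.
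\end{proof}

We now fix the realisation and a good bundle $\mathsf B_\varnothing\subseteq T_g$ with column $x_0$, and introduce an auxiliary probability $\mathbf P$. For $j\geq0$, $b\in U^j$ and $u\in U$, choose $\mathsf B_{bu}$ uniformly among the good $u$-children of $\mathsf B_b$, using independent randomness for each choice.

Let $(u_1,u_2,\dots)\in U^\N$. All words of $\mathsf B_{u_1\dots u_{j+1}}$ extend one and the same word of $\mathsf B_{u_1\dots u_j}$, which has length $g+jL$. As $j$ varies, these words are the prefixes of an element of $\partial T$ with column $x_0u_1u_2\dots$. Let $\Omega\subseteq\partial T$ be the set of all elements obtained in this way, and let $\Gamma=\Pi(\Omega)\subseteq F$. The prefix of length $g+jL$ is determined by $u_1,\dots,u_{j+1}$. So $\Gamma$ is compact, being a continuous image of $U^\N$, and for $\omega,\omega'\in\Omega$ and $l\geq g+2L$,
\begin{equation}\label{eq:lag}
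\col(\omega|l)=\col(\omega'|l)\quad\Longrightarrow\quad\omega|(l-2L)=\omega'|(l-2L).
\end{equation}
Since $n>m$, we can fix $l_0\geq g+2L$ with $l_0\equiv g\pmod h$ such that
\begin{equation}\label{eq:l0}
n^{-(l-2L)}\leq m^{-(l+h)}\qquad\text{for all }l\geq l_0 .
\end{equation}
This implies $l-2L\geq\gamma l$ for $l\geq l_0$.

We say that $\Omega$ \emph{enters} the approximate square $Q=Q(x,v)$ if some $\omega\in\Omega$ begins with $v$ and has a column beginning with $x$. We write $\mathbf p(Q)$ for the $\mathbf P$-probability of this event.

\begin{lma}\label{lma:family}
For every outcome of the choices, $\Gamma$ is $(m^h,m^{-l_0}/4)$-linked. Moreover, if $\beta>0$ satisfies
\begin{equation}\label{eq:beta}
(8L^3)^{\beta/L}\,\frac nm\sum_iN_i^{-\beta}<1,
\end{equation}
then $\sum_Q\mathbf p(Q)^{1+\beta}<\infty$, where the sum is over all approximate squares of level at least $l_0$.
\end{lma}

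\begin{proof}
Let $z=\Pi(\omega)$ with $\omega\in\Omega$, and let $l=l_0+jh$, so that $r_j=m^{-l}/4$. For each $b\in[m]^{h-1}$ there is an element of $\Omega$ whose column begins with $\col(\omega|l)\,b\,i^*$. Let $z_b\in\Gamma$ be its image under $\Pi$. By \eqref{eq:lag} and \eqref{eq:l0}, the second coordinates of $z$ and of all the $z_b$ differ by at most $m^{-(l+h)}$.

The interval $I_{\col(\omega|l)}$ splits into $m^{h-1}$ intervals of length $m\cdot m^{-(l+h)}$, and each contains the corresponding $\pi_1z_b$. So consecutive points $z_b$ are within $2m\cdot m^{-(l+h)}=8mr_{j+1}$ of each other, and $z$ is within this distance of one of them. As $m^{h-1}\geq4$, the first and last $z_b$ are at least $m^{-l}/2$ apart, so one of them is at distance at least $r_j$ from $z$. This gives the required chain.

Now let $v\in\cA^k$ with $k\geq g$, and let $j=\lfloor(k-g)/L\rfloor$. If $v$ is a prefix of an element of $\Omega$, then $v|(g+jL)$ has column $x_0u_1\dots u_j$ with all $u_i\in U$, and it belongs to $\mathsf B_{u_1\dots u_j}$. Different sequences of choices along $u_1,\dots,u_j$ lead to disjoint bundles, so at most one sequence has this result. By \eqref{eq:a} its probability is at most
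\[
\prod_{i=1}^j\frac2{a(u_i)}\leq\frac{(8L^3)^j}{N(u_1\dots u_j)}\leq n^{g+L}\,\frac{(8L^3)^{k/L}}{N(\col(v))}.
\]
For $k<g$ the last expression is at least one. It therefore bounds $\mathbf p(Q(x,v))$ in all cases.

Let $l\geq l_0$ and $k=\lfloor\gamma l\rfloor$. By \eqref{eq:lag}, for each $x\in[m]^l$ the set $\Omega$ enters at most one of the squares $Q(x,v)$. So $\sum_v\mathbf p(Q(x,v))\leq1$, and
\begin{align*}
\sum_{x,v}\mathbf p(Q(x,v))^{1+\beta}
&\leq n^{\beta(g+L)}(8L^3)^{\beta k/L}\sum_{x\in[m]^l}N(x|k)^{-\beta}\\
&=n^{\beta(g+L)}(8L^3)^{\beta k/L}\Big(\sum_iN_i^{-\beta}\Big)^km^{l-k}.
\end{align*}
Since $m^l<n^{k+1}$, this is at most a constant times the $k$-th power of the left hand side of \eqref{eq:beta}. It is therefore summable in $l$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Main Theorem]
\emph{Upper bound.} Suppose that $N_{\min}<1$. If $w$ puts nearly all its mass on a column with $N_i<1$, then $\Psi(1,w)<1$, and so $\Psi(t,w)<1$ for some $t<1$. Lemma~\ref{lma:product} and Kovalev's theorem give $\dim_CF=0$. If $N_{\min}=N_{\max}=1$, the same conclusion follows from Lemma~\ref{lma:critical}.

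In the other two cases let $t>1$ and $\beta=1/(t-1)$, and take $w_i$ proportional to $N_i^{-\beta}$. As $\beta t-1=\beta$,
\[
\Psi(t,w)=\Big(\frac nm\sum_iN_i^{-\beta}\Big)^{1-t}.
\]
This is less than one for every $t>s$ if $N_{\min}>1$, and for every $t>1$ if $N_{\min}=1$. Applying Lemma~\ref{lma:product} along a sequence of such $t$ gives the upper bound.

\emph{Lower bound.} Assume that $N_{\min}\geq1$ and $N_{\max}>1$. Fix a realisation with $F\neq\varnothing$ for which the conclusion of Lemma~\ref{lma:good} holds for every $h\geq3$ and every sufficiently large multiple $L$ of $h$. Let $f$ be an $\eta$-quasisymmetric map on $F$ and let $0<\tau<1$. Choose $h$ so large that Lemma~\ref{lma:linked} applies with $\Lambda=m^h$, and construct $\Gamma$ for a large $L$.

The inverse of $f$ is uniformly continuous on the compact set $f(F)$. So the quantity $\Delta$ in Lemma~\ref{lma:linked} has a positive lower bound that does not depend on the choices made in constructing $\Gamma$. By Lemmas~\ref{lma:linked} and~\ref{lma:family} there is $c>0$ such that
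\begin{equation}\label{eq:content}
\mathcal H^\tau_\infty(f(\Gamma))\geq c\qquad\text{for every outcome of the choices.}
\end{equation}
In particular $\dim_Hf(F)\geq\tau$. Hence $\dim_CF\geq1$, which settles the case $N_{\min}=1$.

Let $N_{\min}>1$ and suppose, for a contradiction, that $\dim_Hf(F)<q$ for some $q\in(1,s)$. Choose $\tau<1$ such that $\beta=\tau/(q-\tau)>1/(s-1)$. Then $(n/m)\sum_iN_i^{-\beta}<1$ by \eqref{eq:s}. Choose $h$ as above, and then $L$ so large that \eqref{eq:beta} also holds.

Given $\delta>0$, cover $F$ by non-empty sets $A_1,A_2,\ldots\subseteq F$ with $\sum_i|f(A_i)|^q<\delta$. If $\delta$ is small, then $|A_i|\leq m^{-l_0}$ for all $i$. If $|A_i|>0$, choose $l$ with $m^{-l-1}<|A_i|\leq m^{-l}$, and select the at most nine approximate squares $Q$ of level $l$ that meet $A_i$. By \eqref{eq:qs}, applied to $A_i\subseteq A_i\cup(F\cap Q)$,
\[
|f(F\cap Q)|\leq2\eta(m(n+1))\,|f(A_i)|.
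\]
If $A_i$ is a single point, select the squares that contain it at a level $l\geq l_0$ so large that each has $|f(F\cap Q)|^q\leq2^{-i}\delta$. The set $\mathcal Q$ of all selected squares satisfies $\sum_{Q\in\mathcal Q}|f(F\cap Q)|^q\leq C\delta$, with $C$ independent of $\delta$.

Let $\omega\in\Omega$. The point $\Pi(\omega)$ lies in some $A_i$, and it lies in $Q(\col(\omega|l),\omega|\lfloor\gamma l\rfloor)$ for every $l$. So one of these squares belongs to $\mathcal Q$. Thus $\Gamma$ is covered by those squares of $\mathcal Q$ that $\Omega$ enters. We apply \eqref{eq:content} to this cover, take the expectation under $\mathbf P$, and use H\"older's inequality with exponents $q/\tau$ and $q/(q-\tau)=1+\beta$. This gives
\[
c\leq\sum_{Q\in\mathcal Q}|f(F\cap Q)|^\tau\,\mathbf p(Q)\leq(C\delta)^{\tau/q}\Big(\sum_Q\mathbf p(Q)^{1+\beta}\Big)^{1/(1+\beta)},
\]
where the last sum is over all approximate squares of level at least $l_0$. That sum is finite by Lemma~\ref{lma:family} and does not depend on $\delta$. Letting $\delta\to0$ gives a contradiction. Hence $\dim_Hf(F)\geq s$ for every quasisymmetric $f$.
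\end{proof}

\section{Other patterns and grids}

\subsection{Constant column counts}

Part (iii) of Condition~\ref{cond} was used only in Lemma~\ref{lma:critical}. Without it the theorem remains true, except when every column almost surely contains exactly one cell. In that case \eqref{eq:lag} holds for all of $\partial T$. The first part of the proof of Lemma~\ref{lma:family} then applies to $F$ itself, and Lemmas~\ref{lma:product} and~\ref{lma:linked} give $\dim_CF=1$, in agreement with \cite{BHL}. So when all $N_i=1$, any fluctuation of the column counts takes the conformal dimension from one to zero.

\subsection{Full columns and square grids}

The lower bound does not use part (ii) of Condition~\ref{cond}, but the upper bound can fail without it. If one column is almost surely full, then $F$ contains a vertical segment, and so $\dim_CF\geq1$ even when $N_{\min}<1$. We do not determine the conformal dimension in this degenerate case.

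Both bounds use $m<n$, through the definition of $k_0$ in Lemma~\ref{lma:thick} and through \eqref{eq:l0}. We make no claim for square grids, and by \cite{RS} the minimality statement of Corollary~\ref{cor:minimal} is false there.

\section{Appendix: Examples of statistically self-affine carpets}

All statements below hold almost surely on $\{F\neq\varnothing\}$.

\subsubsection*{Example 1}
Consider percolation on the $2\times3$ grid with $1/6<p<1$. The Hausdorff dimension is $\log_2(6p)$ for $p\leq1/3$ and $2+\log_3p$ for $p\geq1/3$, so it is continuous in $p$. The conformal dimension is zero for $p\leq1/3$ and $2+\log_3p$ for $p>1/3$. At $p=1/3$ the set has Hausdorff dimension one and conformal dimension zero.

\subsubsection*{Example 2}
On the $2\times4$ grid, keep cells independently with probability $1/2$ in the first column and $3/4$ in the second. Then $N_0=2$ and $N_1=3$. We have $\dim_CF=1+1/\beta$, where $2^{-\beta}+3^{-\beta}=1/2$. This gives $\dim_CF\approx1.62$, whereas $\dim_HF=\log_2(\sqrt2+\sqrt3)\approx1.65$. The conformal dimension lies strictly between one and the Hausdorff dimension.

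\subsubsection*{Example 3}
Let $n=m+1$. Keep cells independently with probability $p_0\in(0,1)$ in one column and $1/2$ in all others. By \eqref{eq:GL},
\[
\dim_HF\geq1+\log_m(m-1)-\log_n2
\]
for every $p_0$, and this bound tends to two as $m\to\infty$. Nevertheless $\dim_CF=0$ for $p_0<1/n$, while $\dim_CF=1$ for $p_0=1/n$ and $\dim_CF>1$ for $p_0>1/n$. In contrast with Example 1, the conformal dimension is right-continuous at the critical parameter.

\end{document}
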